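\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\eps}{\varepsilon}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\last}{last}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{The Exact Number of Witness Updates\\ in Append-Only Accumulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An append-only accumulator represents a growing set by a short digest and gives
each element a witness of membership. Later insertions may invalidate a witness,
which must then be updated. We determine how many updates $n$ insertions require
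when the digest has $s$ bits and the accumulator has $\lambda$ bits of security.
Let $F_k(n):=\sum_{j\geq 1}\max\bigl(0,\,n+1-\binom{k+j}{k}\bigr)$. For
$\log n=o(\lambda)$ and elements of at least $2\lambda$ bits, we obtain:
\begin{itemize}
\item an unconditional lower bound: if $s\leq (1-o(1))(k+2)\lambda$, then with
      high probability $n$ random insertions force at least $F_k(n)$ updates;
\item an accumulator in the random-oracle model with $s=(1+o(1))(k+1)\lambda$
      that never needs more than $F_k(n)$ updates.
\end{itemize}
Thus the optimum is exactly $F_k(n)$ whenever $s/\lambda$ is a constant strictly
between $k+1$ and $k+2$. Digests of $O(\lambda\log n)$ bits force
$\Omega(n\log n)$ updates, and digests of $\lambda\cdot\mathrm{polylog}\,n$ bits
force $\Omega(n\log n/\log\log n)$ updates. Both bounds are tight; the previous
general bound on the total was $\omega(n)$. We extend the lower bound to small
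universes and to registration-based encryption.
\end{abstract}

\section{Introduction}
Consider a public ledger whose validators cannot afford to store it. They keep
only a short \emph{digest}, and the owner of an entry keeps a \emph{witness}
that can be checked against this digest. A scheme of this kind is called an
\emph{accumulator}~\cite{BdM}. When an entry is appended the digest changes,
and some witnesses may stop working. Their owners must then obtain new ones,
although nothing has happened to their own entries. One would like the digest to
be short and such \emph{updates} to be rare. A manager with a secret key could
avoid updates by signing the entries, so the question concerns accumulators
whose state is public.

In the RSA and bilinear accumulators~\cite{BdM,CL,Nguyen} every insertion changes
every witness. Merkle mountain ranges, and the closely related accumulator of
Reyzin and Yakoubov~\cite{RY}, publish the roots of $O(\log n)$ Merkle
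trees~\cite{Merkle} and update each witness $O(\log n)$ times. Mahmoody and
Qi~\cite{MQ} studied how such trees are best merged, and obtained
$O(\log n/\log\log n)$ updates per element with polylogarithmically many trees.
The same trade-off appears in \emph{registration-based encryption} (RBE),
introduced by Garg \emph{et al.}~\cite{GHMR}, where the accumulated objects are
public keys and the witnesses are needed for decryption.

Lower bounds for arbitrary schemes are harder to obtain, since a scheme need not
consist of trees and its update times may depend on the data. Mahmoody, Qi, and
Rahimi~\cite{MQR} proved that an RBE scheme with $n\geq\binom{k+d}{d+1}$ users
and at most $d$ updates per user needs a digest of $\Omega(k)$ bits, provided
that the update times are fixed in advance. Qi~\cite{Qi} removed the assumption
on the update times and showed, for accumulators as well as RBE, that with a
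digest of $\mathrm{polylog}\,n$ bits some element needs
$\Omega(\log n/\log\log n)$ updates. The total number of updates was studied by
Bonneau, Chen, Christ, and Karantaidou~\cite{BCCK}. For security
parameter~$\lambda$ and digests of $\lambda\cdot\mathrm{polylog}\,n$ bits, they
proved a lower bound of $\omega(n)$, and of $\Omega(n\log n/\log\log n)$ in a
restricted parameter regime. Abusalah, Anthoine, Avitabile, and
Giunta~\cite{AAAG} considered very short digests over superpolynomial universes.
They showed that when the digest length approaches the security level, one
insertion invalidates nearly all witnesses in expectation. There are also lower
bounds that rely on deletions~\cite{CH,CB}, but these do not apply to
append-only sets.

\paragraph{Our contributions.}
We determine the trade-off between the digest length~$s$, the security
level~$\lambda$, and the number of updates. For $k,j\geq 0$ let
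$N_{k,j}:=\binom{k+j}{k}-1$, and for $k\geq 1$ let
\[
  F_k(n):=\sum_{j\geq 1}\max(0,\,n-N_{k,j}).
\]

In Section~\ref{se:lower} we prove that if $s\leq (k+2)(\lambda-O(\log n))$,
then with high probability all but $N_{k,j}$ elements are updated at least $j$
times, for every $j$ simultaneously. In particular, the total is at least
$F_k(n)$. For $s=\lambda\cdot\mathrm{polylog}\,n$ this gives
$\Omega(n\log n/\log\log n)$ as soon as $\lambda$ exceeds a constant multiple of
$\log n$, which closes the gap left in~\cite{BCCK}. For $s=O(\lambda\log n)$ it
gives $\Omega(n\log n)$, so Merkle mountain ranges are optimal within a constant
factor for their digest length. The case $k=1$ shows that the behavior found
in~\cite{AAAG} persists up to $s\approx 3\lambda$: every insertion invalidates
every witness. We also prove a slightly weaker bound for universes with as few
as $8n$ elements.

In Section~\ref{se:upper} we attain $F_k(n)$ in the random-oracle model, with a
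digest of about $(k+1)\lambda$ bits. Publishing $k$ Merkle roots would take
$2k\lambda$ bits, so for a given digest length we can afford almost twice as many
trees. When $s/\lambda>2$ is a constant that is not an integer, our two bounds on
the number of updates are equal.

In Section~\ref{se:rbe} we prove the lower bound $F_k(n)$, with
$k\approx s/\lambda$, for RBE with arbitrary update times.

Our lower bounds follow the framework of Mahmoody \emph{et al.}~\cite{MQR} and
Qi~\cite{Qi}, in which an attacker resamples a stretch of the history and a
combinatorial lemma finds suitable stretches. The new part is the analysis of
the attack. It charges almost $\lambda$ bits of the digest to each of several
disjoint stretches, and almost $2\lambda$ bits to the latest insertion, even when
the stretches are chosen after seeing the data.

\paragraph{Preliminaries: the model.}
Logarithms are binary unless a base is shown, $\lambda$ and $s$ are positive
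integers, and $0<\eps<1$. An \emph{accumulator} of capacity~$n$ over a
universe~$\Univ$ of size~$U$ starts with a randomized setup. This produces public
parameters of any length, which are available to all algorithms, and a public
initial state~$\sigma_0$. It may also sample a stateless oracle. Distinct
elements $x_1,\ldots,x_n$ are then inserted. At time~$t$ the algorithm
$\Add(\sigma_{t-1},x_t)$ returns a state~$\sigma_t$, a digest
$D_t\in\{0,1\}^s$, and witnesses $w_{1,t},\ldots,w_{t,t}$ for
$x_1,\ldots,x_t$. The verifier $\Ver(t,D,x,w)$ accepts or rejects. Both
algorithms are deterministic, except in Section~\ref{se:small}. We do not
restrict the size of states or witnesses.

The \emph{span} of the witness $w_{u,v}$ is the interval $[u,v]$. This witness
is \emph{valid at time}~$t\geq v$ if $\Ver(t,D_t,x_u,w_{u,v})$ accepts. The
accumulator is \emph{correct} if every witness is valid when it is issued.

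A \emph{forger} receives the public parameters and~$\sigma_0$. It succeeds if it
outputs an insertion sequence $x_1,\ldots,x_t$ with $1\leq t\leq n$, an element
$x\notin\{x_1,\ldots,x_t\}$, and a string~$w$ such that $\Ver(t,D_t,x,w)$
accepts, where $D_t$ is the digest of that sequence. The accumulator is
\emph{$(\lambda,\eps)$-secure} if no forger that takes at most $2^\lambda$ steps
succeeds with probability more than~$\eps$. A call to the oracle or to an
algorithm of the scheme counts as one step. So does a dictionary operation, or
drawing a random element outside a stored set.

A \emph{schedule} is a set $\Sch$ of pairs $(u,t)$ with $1\leq u<t\leq n$, called
\emph{updates}. The pair $(u,t)$ means that the owner of~$x_u$ switches
to~$w_{u,t}$. For $t\geq u$, let $\last(u,t)$ be the largest $v\leq t$ with
$(u,v)\in\Sch$, or $u$ if there is none. The schedule is \emph{feasible} for a
run of the accumulator if $w_{u,\last(u,t)}$ is valid at time~$t$ for all
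$u\leq t$. Our lower bounds hold for all feasible schedules, including those
chosen with hindsight. The \emph{width} of $\Sch$ is the maximum, over all~$t$,
of the largest number of pairwise disjoint intervals among the spans
$[u,\last(u,t)]$ with $u\leq t$.

\paragraph{Preliminaries: merging schedules.}
A \emph{merging schedule} keeps the inserted elements in blocks of consecutive
elements, numbered from the left. Each new element forms a block together with
zero or more of the rightmost blocks, and the older elements of this block are
updated. The following schedule is a fixed-capacity form of the binomial
transform of Bentley and Saxe~\cite{BS}; see also~\cite{MQ}. Its analysis uses
Pascal's rule in the form
\begin{equation}\label{eq:pascal}
  N_{k,j}=N_{k,j-1}+1+N_{k-1,j}\qquad (k,j\geq 1).
\end{equation}

\begin{lemma}\label{le:merge}
For all $k\geq 1$ and $n\geq 0$ there is a merging schedule with at most $k$
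blocks in which, for every $j\geq 0$, exactly $\min(n,N_{k,j})$ elements are
updated fewer than $j$ times. It has $F_k(n)$ updates.
\end{lemma}
\begin{proof}
We use induction on~$n$, the case $n=0$ being trivial. Let $d\geq 1$ satisfy
$N_{k,d-1}<n\leq N_{k,d}$, and put $N_{k,-1}:=0$. By~(\ref{eq:pascal}) we can
write $n=a+1+b$ with $N_{k,d-2}\leq a\leq N_{k,d-1}$ and
$N_{k-1,d-1}\leq b\leq N_{k-1,d}$. Note that $b=0$ if $k=1$. Handle the first $a$
elements recursively with $k$ blocks, merge everything at time $a+1$, and handle
the last $b$ elements recursively with $k-1$ further blocks. For $j\geq 1$, the
number of elements with fewer than $j$ updates is
$\min(a,N_{k,j-1})+1+\min(b,N_{k-1,j})$. This equals $N_{k,j}$ if $j<d$, and $n$
otherwise. Summing the number of elements with at least $j$ updates over
$j\geq 1$ gives $F_k(n)$.
\end{proof}

\section{Lower bounds for append-only accumulators}\label{se:lower}
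We show that no accumulator with a short digest can improve on
Lemma~\ref{le:merge}. Throughout this section the inserted sequence is a
uniformly random sequence of $n$ distinct elements, and
\[
  \lambda':=\lambda-5\log(cn/\eps),
\]
where $c$ is a sufficiently large absolute constant.

\begin{theorem}\label{th:lower}
Let $k\geq 1$, and consider a $(\lambda,\eps)$-secure accumulator of capacity~$n$
with $U\geq 2^{2\lambda}$ and $s\leq (k+2)\lambda'$. With probability at least
$1-5\eps$, every feasible schedule has the following properties.
\begin{enumerate}
\item[(i)] Its width is at most~$k$.
\item[(ii)] For every~$j$, at most $N_{k,j}$ elements are updated fewer than $j$
      times.
\item[(iii)] It has at least $F_k(n)$ updates.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first derives (ii) and (iii) from~(i), and takes
the place of the combinatorial lemmas in~\cite{MQR,Qi}.

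\begin{lemma}\label{le:width}
In a schedule of width at most~$k$ on $n$ elements, at most $N_{k,j}$ elements
are updated fewer than $j$ times, for every $j\geq 0$. Hence, for $k\geq 1$, the
schedule has at least $F_k(n)$ updates.
\end{lemma}
\begin{proof}
We use induction on~$n$. The statement is trivial if $n=0$ or $j=0$, so assume
$n,j\geq 1$, which implies $k\geq 1$. Let $p$ be the minimum of $\last(u,n)$
over all~$u$, attained by $u=u^*$.

Every element $u<p$ is updated at some time $t\geq p$. If it has fewer than $j$
updates, it therefore has fewer than $j-1$ updates before time~$p$. The schedule
restricted to times $1,\ldots,p-1$ has width at most~$k$, so there are at most
$N_{k,j-1}$ such elements.

From time~$p$ on, the span held by $u^*$ is $[u^*,p]$. It is disjoint from the
spans of the elements $p+1,\ldots,n$. Thus the schedule restricted to these
elements has width at most $k-1$, and at most $N_{k-1,j}$ of them have fewer
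than $j$ updates. Counting element~$p$ as well and applying~(\ref{eq:pascal})
completes the induction. The bound on the total follows by summing over~$j$.
\end{proof}

The second lemma says that events on disjoint time intervals, each unlikely
given the past, rarely occur together. Let $Z_0,\ldots,Z_n$ be random variables.
A \emph{family} is a collection of events $E_{u,v}$, for
$1\leq u\leq v\leq n$, such that $E_{u,v}$ is determined by $Z_0,\ldots,Z_v$.
Its \emph{load} is the random variable
\[
  \sum_{1\leq u\leq v\leq n}\Pr[E_{u,v}\mid Z_0,\ldots,Z_{u-1}].
\]

\begin{lemma}\label{le:load}
Let $E^1,\ldots,E^m$ be families, not necessarily distinct, and let
$\mu_1,\ldots,\mu_m\geq 0$. Consider the event that each $E^i$ has load at
most~$\mu_i$ and that $E^1_{u_1,v_1},\ldots,E^m_{u_m,v_m}$ all occur for some
$u_1\leq v_1<u_2\leq v_2<\cdots<u_m\leq v_m$. Its probability is at most
$\mu_1\cdots\mu_m$.
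\end{lemma}
\begin{proof}
Intersect $E^i_{u,v}$ with the event that the terms of the load of $E^i$ with
first index at most~$u$ sum to at most~$\mu_i$. The latter event is determined by
$Z_0,\ldots,Z_{u-1}$. The modified family therefore always has load at
most~$\mu_i$, and it agrees with $E^i$ whenever $E^i$ has load at most~$\mu_i$.
So we may assume that the bounds on the loads always hold.

Let $Y_i(a)$ be the number of sequences $a<u_i\leq v_i<\cdots<u_m\leq v_m$ for
which $E^i_{u_i,v_i},\ldots,E^m_{u_m,v_m}$ occur, and let $Y_{m+1}(a):=1$. We
show by downward induction on~$i$ that
$\mathbb{E}[Y_i(a)\mid Z_0,\ldots,Z_a]\leq\mu_i\cdots\mu_m$. We have
$Y_i(a)=\sum_{a<u\leq v}\mathbf{1}[E^i_{u,v}]\,Y_{i+1}(v)$. Conditioning each
term on $Z_0,\ldots,Z_v$ gives
\[
  \mathbb{E}[Y_i(a)\mid Z_0,\ldots,Z_a]\ \leq\
  \mu_{i+1}\cdots\mu_m\sum_{a<u\leq v}\Pr[E^i_{u,v}\mid Z_0,\ldots,Z_a].
\]
The sum is a conditional expectation of part of the load, so it is at
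most~$\mu_i$. The lemma follows from Markov's inequality applied to $Y_1(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By Lemma~\ref{le:width} it suffices to prove~(i). Define
\[
  \mu:=\frac{\eps}{n}\,2^{-\lambda'}\qquad\text{and}\qquad
  R:=\left\lceil\frac{2n}{\eps\mu}\right\rceil .
\]
Since $s\geq 1$ we have $\lambda'>0$. As $U\geq 2^{2\lambda}$ and $c$ is large,
each of $n$, $R$, $n^2/\mu$, and $1/\mu^2$ is at most $U/2$. Consider the
following forger.
\begin{enumerate}
\item \emph{The honest run.} Insert a random sequence $x_1,\ldots,x_n$, and keep
  all states and digests.
\item \emph{Replays.} For each~$u$, do the following $R$ times independently.
  Return to the state $\sigma_{u-1}$ and insert fresh elements
  $x'_u,\ldots,x'_n$, distributed like $x_u,\ldots,x_n$ given
  $x_1,\ldots,x_{u-1}$. If $x'_u\notin\{x_1,\ldots,x_n\}$, test every witness
  issued for $x'_u$ against every pair $(t,D_t)$ of the honest run. An accepted
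  witness is a forgery.
\item \emph{Collisions.} For each~$t$, let
  $\Univ_t:=\Univ\setminus\{x_1,\ldots,x_{t-1}\}$. For $y\in\Univ_t$, let $D(y)$
  and $w(y)$ be the digest and the witness for~$y$ returned by
  $\Add(\sigma_{t-1},y)$. Call $y$ \emph{good} if $\Ver(t,D(y),y,w(y))$ accepts.
  Extend $y_1:=x_t$ to a random sequence $y_1,\ldots,y_R$ of distinct elements
  of~$\Univ_t$; this is the \emph{first batch}. The \emph{second batch} consists
  of $R$ independent uniform elements of~$\Univ_t$. Look in the union of the
  batches for a good~$y$ and some $y'\neq y$ with $D(y)=D(y')$. Then $(y,w(y))$
  is a forgery for the sequence $x_1,\ldots,x_{t-1},y'$.
\end{enumerate}
The forger takes $O(n^3R)=O((n/\eps)^5\,2^{\lambda'})$ steps, which is at most
$2^\lambda$ by the choice of~$c$. Hence it succeeds with probability at
most~$\eps$.

Let $Z_0$ be the outcome of the setup, including the oracle, and let $Z_u:=x_u$.
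Fix a time~$t$ and a string $D\in\{0,1\}^s$. Let $E_{u,v}(t,D)$ be the event
that $v$ is the smallest index in $[u,t]$ for which $\Ver(t,D,x_u,w_{u,v})$
accepts; this event is empty if $v>t$. Because $D$ is a fixed string, these
events form a family. We denote its load by $L(t,D)$, and we put
$\pi(t,D):=\Pr[D_t=D\mid Z_0,\ldots,Z_{t-1}]$. In the expressions $L(t,D_t)$ and
$\pi(t,D_t)$, the actual digest is substituted for~$D$ only after the conditional
probabilities have been taken. The first two claims show that both quantities
are small unless the forger succeeds.

\begin{claim}\label{cl:replay}
The probability that the forger fails and $L(t,D_t)>\mu$ for some~$t$ is at
most~$\eps$.
\end{claim}
\begin{claimproof}
Condition on a setup and an honest run with $L(t,D_t)>\mu$, and let $D$ be the
value of~$D_t$. For each~$u$ let
$q_u:=\sum_v\Pr[E_{u,v}(t,D)\mid Z_0,\ldots,Z_{u-1}]$, so that $\sum_u q_u>\mu$.
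The events in the definition of $q_u$ are mutually exclusive. Hence, with
probability at least~$q_u$, a replay from~$u$ issues a witness for $x'_u$ that is
accepted under $(t,D)$. The probability that $x'_u$ occurs in the honest run is
$(n-u+1)/(U-u+1)\leq n/U$. Thus the replay gives a forgery with probability at
least $q_u-n/U$. The replays are independent, so they all fail with probability
at most
\[
  \exp\bigl(-R(\mu-n^2/U)\bigr)\ \leq\ \exp(-R\mu/2)\ \leq\ \exp(-n/\eps)\ \leq\ \eps.
  \qedhere
\]
\end{claimproof}

\begin{claim}\label{cl:birthday}
For each~$t$, the probability that the forger fails, $w_{t,t}$ is valid at
time~$t$, and $\pi(t,D_t)>\mu^2$ is at most $2\eps/n$.
\end{claim}
\begin{claimproof}
Condition on $Z_0,\ldots,Z_{t-1}$. Call $y\in\Univ_t$ \emph{heavy} if it is good
and $\pi(t,D(y))>\mu^2$. We must bound the probability that $y_1$ is heavy and
the forger fails. Let $a:=\eps R/n$. The distribution of the first batch is
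invariant under permutations. Therefore the probability that $y_1$ is heavy
while this batch has fewer than $a$ heavy elements is at most $a/R=\eps/n$.

Now fix a first batch with at least $a$ heavy elements. If two of them have the
same digest, the forger succeeds, so suppose their digests are distinct. For
heavy~$y$, more than $\mu^2|\Univ_t|\geq 1$ elements of $\Univ_t$ have
digest~$D(y)$. There are thus at least two such elements, and so at least
$\mu^2|\Univ_t|/2$ of them differ from~$y$. Consequently each element of the
second batch gives a forgery with probability at least $a\mu^2/2$. They all fail
with probability at most $\exp(-Ra\mu^2/2)\leq\exp(-2n/\eps)\leq\eps/n$.
\end{claimproof}

Call a time~$t$ \emph{crowded} if there are $k$ witnesses that are valid at
time~$t$ and whose spans are pairwise disjoint and contained in $[1,t-1]$.

\begin{claim}\label{cl:union}
The probability that some crowded time~$t$ satisfies $L(t,D_t)\leq\mu$ and
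$\pi(t,D_t)\leq\mu^2$ is at most~$\eps$.
\end{claim}
\begin{claimproof}
Fix $t$ and~$D$. Suppose that $D_t=D$ and that $t$ is crowded, with spans
$[u_1,v_1],\ldots,[u_k,v_k]$. Then $E_{u_i,v'_i}(t,D)$ occurs for some
$v'_i\in[u_i,v_i]$, and the intervals $[u_i,v'_i]$ are again pairwise disjoint
and end before~$t$. Apply Lemma~\ref{le:load} to $k$ copies of the family
$E(t,D)$, followed by the family whose only nonempty event is $\{D_t=D\}$,
indexed by $(t,t)$. This last family has load $\pi(t,D)$. We obtain the bound
$\mu^k\cdot\mu^2$ for the pair $(t,D)$. The sum over all pairs is
$n2^s\mu^{k+2}\leq n(\eps/n)^{k+2}\leq\eps$.
\end{claimproof}

We now add the success probability of the forger to the bounds in the three
claims, using Claim~\ref{cl:birthday} for every~$t$. With probability at least
$1-5\eps$, there is no crowded time~$t$ at which $w_{t,t}$ is valid. Suppose a
feasible schedule holds $k+1$ pairwise disjoint spans at time~$t$. The leftmost
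$k$ of them end before~$t$, so $t$ is crowded, and feasibility implies that
$w_{t,t}$ is valid. This proves~(i).
\end{proof}

We list some consequences. If the accumulator is correct and $s\leq 3\lambda'$,
the proof shows that with probability at least $1-5\eps$ no witness is valid at
any time after it was issued. Accordingly, $F_1(n)=\binom{n}{2}$. For fixed~$k$
we have $N_{k,j}\sim j^k/k!$, and hence
\[
  F_k(n)=\Bigl(\frac{k}{k+1}+o(1)\Bigr)\,(k!)^{1/k}\,n^{1+1/k}.
\]
For longer digests, assume $\lambda\geq 10\log(cn/\eps)$, so that the theorem
applies with $k=\lceil 2s/\lambda\rceil$. From $\binom{k+j}{k}\leq (k+1)^j$ we
get $F_k(n)\geq n(\log_{k+1}n-3)$. This is $\Omega(n\log n/\log\log n)$ when
$s=\lambda\cdot\mathrm{polylog}\,n$, matching~\cite{MQ}. When
$s=O(\lambda\log n)$ we have $\binom{k+j}{k}\leq (e(k+j)/j)^j\leq\sqrt{n}$ for
all $j$ up to a small constant times $\log n$. Thus $F_k(n)=\Omega(n\log n)$,
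matching~\cite{RY}. Note that $\lambda$ need not be the nominal security
parameter of the scheme. With $\lambda=\Theta(\log(n/\eps))$, the theorem also
covers schemes that only resist polynomial-time attacks.

\subsection{Small universes and randomized accumulators}\label{se:small}
When the universe is small, a replayed element may well occur in the honest run.
We deal with this by treating groups of insertions as units. We also omit the
search for collisions, which costs one unit in~$k$. The remaining forger controls
neither the elements nor the coins of the run that it attacks. We may therefore
allow $\Add$ to be randomized, and require security only against forgers that are
shown a random honest run, including its states, and must forge against one of
its digests.

\begin{theorem}\label{th:small}
Let $k\geq 1$, and consider a possibly randomized accumulator of capacity~$n$ that
is $(\lambda,\eps)$-secure in this weaker sense, with $U\geq 8n$ and
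$s\leq (k+1)\lambda'$. Let $b:=\lceil 6\lambda/\log(U/n)\rceil$. With probability
at least $1-3\eps$, every feasible schedule has at least
$\lceil b/2\rceil\,F_k(\lfloor n/b\rfloor)$ updates.
\end{theorem}
\begin{proof}
Let $m:=\lfloor n/b\rfloor$, and let $\mu$ and $R$ be as before. For
$1\leq g\leq m$, \emph{phase}~$g$ consists of the times $(g-1)b+1,\ldots,gb$, and
\emph{group}~$g$ consists of the elements inserted in this phase. Let $Z_g$ record
these elements and the coins used in the phase. For $t\in\{b,2b,\ldots,mb\}$ and
$D\in\{0,1\}^s$, let $E_{g,v}(t,D)$ be the event that $v$ is the smallest index
in $[g,t/b]$ with the following property: at least $b/2$ elements of group~$g$
have a witness, issued by time~$vb$, that is accepted under $(t,D)$.

The forger makes $R$ replays from the start of each phase~$g$. For each element
of the replayed group~$g$ that is not in the honest run, it tests all its
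witnesses against the honest digests $D_b,\ldots,D_{mb}$. A replay takes
$O(bnm)=O(n^2)$ steps, so the forger again takes at most $2^\lambda$ steps. A
replay in which some $E_{g,v}(t,D)$ occurs, with $D$ the honest digest at
time~$t$, gives a forgery unless at least $b/2$ elements of the replayed group
are in the honest run. Since $U\geq 8n$, this exception has probability at most
\[
  2^b(n/U)^{b/2}\ \leq\ (n/U)^{b/6}\ \leq\ 2^{-\lambda}\ \leq\ \mu/(2n).
\]
The calculation in Claim~\ref{cl:replay} now shows that, with probability at
least $1-2\eps$, all loads $L(t,D_t)$ are at most~$\mu$. Next apply
Lemma~\ref{le:load} to $k+1$ copies of each family $E(t,D)$, and note that
$n2^s\mu^{k+1}\leq\eps$. With probability at least $1-3\eps$, there is no~$t$ for
which $k+1$ events $E_{g,v}(t,D_t)$ with pairwise disjoint intervals $[g,v]$
occur. Assume this from now on.

Given a feasible schedule~$\Sch$, we define a schedule $\Sch'$ on the $m$ groups.
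For each~$g$, consider $h=g+1,\ldots,m$ in turn. Let $v<h$ be the latest phase
with $(g,v)\in\Sch'$, or $v=g$ if there is none. Put $(g,h)$ into $\Sch'$ if at
least $b/2$ elements of group~$g$ are updated by $\Sch$ during phases
$v+1,\ldots,h$. Different pairs of $\Sch'$ account for different updates, so
$|\Sch|\geq\lceil b/2\rceil\,|\Sch'|$.

Suppose that group~$g$ holds the span $[g,v]$ in $\Sch'$ after phase~$h$. Then
more than $b/2$ of its elements were not updated during phases $v+1,\ldots,h$.
They hold witnesses that were issued by time~$vb$ and are valid at time~$hb$.
Hence $E_{g,v'}(hb,D_{hb})$ occurs for some $v'\in[g,v]$. It follows that $\Sch'$
has width at most~$k$, and Lemma~\ref{le:width} gives $|\Sch'|\geq F_k(m)$.
\end{proof}

\section{Upper bounds for append-only accumulators}\label{se:upper}
We now match Theorem~\ref{th:lower}. We use the schedule of Lemma~\ref{le:merge}
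and build a Merkle tree on each block. A root needs $2\lambda$ bits to resist
collisions, which is twice what we can afford. We therefore publish only a short
salted hash of each root. That a salt chosen after the message prevents birthday
attacks is familiar from universal one-way and randomized hashing~\cite{NY,HK}.
Since $\Add$ is deterministic, we derive the salt from the roots themselves. The
forger can then influence the salt, and the main task is to show that about
$\lambda$ bits of salt still suffice. The salt changes with every insertion, but
the witnesses do not depend on it.

Let $G$ and $H$ be independent random oracles with outputs of $2\ell$ and $\ell$
bits, respectively. Tuples are encoded injectively.
\begin{description}
\item[Trees.] Each block has a balanced binary tree, whose shape depends only on
  the size of the block. The leaf of an element~$x$ has label $G(0,x)$, and a node
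  whose children have labels $z,z'$ has label $G(1,z,z')$. For $1\leq i\leq k$,
  let $z_i$ be the root label of block~$i$, or $\bot$ if there are fewer than $i$
  blocks.
\item[Digest.] The digest is $(r,h_1,\ldots,h_k)$, where $r:=H(0,z_1,\ldots,z_k)$
  and $h_i:=H(i,r,z_i)$.
\item[Witnesses.] The witness of an element consists of the number~$i$ of its block
  and its authentication path, of length at most $\lceil\log n\rceil$. The
  verifier computes a root label~$z$ from the element and the path, and accepts if
  $H(i,r,z)=h_i$.
\end{description}

\begin{theorem}\label{th:upper}
For all $1\leq k\leq n$ and every universe, there is a correct
$(\lambda,\eps)$-secure accumulator of capacity~$n$ in the random-oracle model
with $s=(k+1)\bigl(\lambda+O(\log(2n\lambda/\eps))\bigr)$, for which the schedule
of Lemma~\ref{le:merge} is always feasible. In particular, $F_k(n)$ updates
suffice for every insertion sequence.
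\end{theorem}
\begin{proof}
The accumulator above is correct and has $s=(k+1)\ell$. A block that is not
merged keeps its number and its tree, so its witnesses remain valid. It remains
to prove security.

We extend the forger so that it finally recomputes the digest of its sequence and
runs $\Ver$ on its forgery. We may assume that it never repeats a query. As each
call to $\Add$ or $\Ver$ makes $O(n)$ queries, the forger makes at most
$Q=O(n2^\lambda)$ queries. Let $\mu:=Q/2^\ell$. We show that it succeeds with
probability at most $(s+3)\mu$. This is at most~$\eps$ for a suitable
$\ell=\lambda+O(\log(2n\lambda/\eps))$. We may assume $\mu\leq 1/2$.

The forger finds a collision of~$G$ with probability at most
$Q^2/2^{2\ell}\leq\mu$. Suppose that it finds none, and that it succeeds with an
element~$x$ and block number~$i$. The root label~$z$ computed by $\Ver$ then
differs from~$z_i$. Indeed, if they were equal, following the path down from the
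root would show that $x$ is a leaf of the $i$-th tree. Call the queries
$(0,z_1,\ldots,z_k)$ to~$H$ \emph{salt queries}, and the queries $(i,r,z)$ with
$i\geq 1$ \emph{tag queries}. We conclude that the queries contain a \emph{bad
triple}: a salt query $(0,z_1,\ldots,z_k)$ with some answer~$r$, and two distinct
tag queries $(i,r,z_i)$ and $(i,r,z)$ with equal answers.

Say that $r$ is \emph{weak} for a pair $(i,z)$ once the queries $(i,r,z)$ and
$(i,r,z')$, for some $z'\neq z$, have been made and have received the same answer.
A sequence of queries is \emph{regular} if no value is the answer to more than
$\ell$ salt queries, and no pair $(i,z)$ has more than $\ell$ weak values.

\begin{claim}
The queries of the forger are regular with probability at least $1-2\mu$.
\end{claim}
\begin{claimproof}
Let $Z_0$ be the coins of the forger and $Z_u$ the answer to its $u$-th query. We
use Lemma~\ref{le:load} with $\ell$ copies of a family whose nonempty events have
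the form $E_{u,u}$. If its load is always at most~$\mu$, then $\ell$ or more of its
events occur with probability at most $\mu^\ell\leq 2^{-\ell}$.

Fix $j\leq Q$. The events that query~$u$ has the same answer as query~$j$, for
$u>j$, have load at most~$\mu$. Summing over~$j$, the first condition of
regularity fails with probability at most $Q2^{-\ell}=\mu$.

Fix $j$ again. If query~$j$ is the first tag query of the form $(i,\cdot,z)$, for
some pair $(i,z)$, consider for $u\geq j$ the event that query~$u$ makes a new
value weak for $(i,z)$. If query~$u$ is $(i,r,z)$, the conditional probability of
this event is at most $2^{-\ell}$ times the number of earlier queries $(i,r,z')$.
If query~$u$ is $(i,r,z')$ and $(i,r,z)$ was asked before, it is at most
$2^{-\ell}$. Otherwise it is zero. Each query $(i,r,z')$ with $z'\neq z$
contributes $2^{-\ell}$ at most once, so the load is at most~$\mu$. Summing
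over~$j$, the second condition fails with probability at most~$\mu$.
\end{claimproof}

\begin{claim}
The probability that the queries are regular and contain a bad triple is at most
$(k+1)\ell\mu$.
\end{claim}
\begin{claimproof}
Stop the forger as soon as its queries cease to be regular. We bound the sum, over
the queries it makes, of the conditional probability of completing a bad triple.

A salt query $(0,z_1,\ldots,z_k)$ completes one only if its answer is already weak
for some $(i,z_i)$. This has probability at most $k\ell2^{-\ell}$, so the salt
queries contribute at most $k\ell\mu$.

Call a tag query $(i,r,z)$ \emph{anchored} once a salt query with $z_i=z$ has
received the answer~$r$. A tag query completes a bad triple only if it collides
with an earlier tag query with the same $i$ and~$r$, where one of the two is
already anchored. Each such pair contributes $2^{-\ell}$. By regularity there are
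at most $\ell$ anchored queries for each $(i,r)$, so there are at most $\ell Q$ such
pairs. Hence the tag queries contribute at most $\ell\mu$.
\end{claimproof}

Altogether the forger succeeds with probability at most
$\mu+2\mu+(k+1)\ell\mu=(s+3)\mu$.
\end{proof}

Theorem~\ref{th:lower} holds in the presence of an oracle, and a digest can always
be padded. The two theorems therefore combine as follows.

\begin{theorem}\label{th:exact}
Fix an integer $k\geq 1$ and a real number $\alpha$ with $k+1<\alpha<k+2$. Let
$s=\lfloor\alpha\lambda\rfloor$, $U\geq 2^{2\lambda}$, $n\geq k$, and
$\log(n/\eps)=o(\lambda)$. For all sufficiently large~$\lambda$, every
$(\lambda,\eps)$-secure accumulator with $s$-bit digests needs at least $F_k(n)$
updates on $n$ random insertions, with probability at least $1-5\eps$. In the
random-oracle model there is such an accumulator that never needs more.
\end{theorem}

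The same holds for the maximum number of updates of a single element. By
Theorem~\ref{th:lower}(ii) and Lemma~\ref{le:merge}, its optimal value is the
smallest~$d$ with $\binom{k+d+1}{k}>n$.

\section{Registration-based encryption}\label{se:rbe}
In an RBE scheme~\cite{GHMR}, a setup produces a common reference string of any
length. Users $1,\ldots,n$ then generate independent key pairs
$(\mathit{pk}_u,\mathit{sk}_u)$ and register their public keys, in this order,
with a deterministic curator that has no secrets. After registration~$t$, the
curator publishes a digest $D_t\in\{0,1\}^s$, usually called the public parameter,
and offers a helper key $h_{u,t}$ to each user $u\leq t$. Encryption to user~$u$
uses only the reference string and $(t,D_t,u)$. Decryption uses a pair
$w_{u,v}:=(\mathit{sk}_u,h_{u,v})$.

We say that a pair \emph{works} for $(t,D,u)$ if it correctly decrypts an
encryption of a random bit under $(t,D,u)$ with probability at least~$3/4$. The
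pair $w_{u,v}$ is \emph{valid at time}~$t$ if it works for $(t,D_t,u)$, and feasible
schedules are defined as before. This covers the usual convention that a user
fetches the current helper key when decryption fails. Indeed, if current helper
keys work and every user receives $O(\log(n/\eps))$ ciphertexts after each
registration, then the resulting schedule is feasible with probability at
least $1-\eps$.

We need only the following part of the usual security game. The attacker registers
users with keys that it generates honestly, except for one target user. The key
pair of the target is generated by the challenger, who reveals the public key. At
a later time of its choice, the attacker receives an encryption of a random bit to
the target and must guess the bit. Its \emph{advantage} is its probability of
success minus~$1/2$.

\begin{theorem}\label{th:rbe}
Let $k\geq 1$ and $\lambda'':=\lambda-3\log(cn\lambda/\eps)$, where $c$ is a
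sufficiently large absolute constant. Consider an RBE scheme with
$s\leq (k+1)\lambda''$ in which every attacker that takes at most $2^\lambda$ steps
has advantage at most $\eps/(14n)$. With probability at least $1-3\eps$, every
feasible schedule for $n$ registrations has properties (i)--(iii) of
Theorem~\ref{th:lower}.
\end{theorem}
\begin{proof}
Let $\mu:=(\eps/n)2^{-\lambda''}$ and $R:=\lceil 1/(\eps\mu)\rceil$. Let $Z_0$ be
the outcome of the setup and $Z_u$ the key pair of user~$u$. Define $E_{u,v}(t,D)$
as the event that $v$ is the smallest index in $[u,t]$ such that $w_{u,v}$ works for
$(t,D,u)$, and let $L(t,D)$ be the load of this family.

A replay from~$u$ keeps the first $u-1$ registrations and continues with fresh key
pairs for users $u,\ldots,n$. Consider an honest run together with $R$ independent
replays from each~$u$. Let $W_u$ be the event that some replay from~$u$ gives
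user~$u$ a pair that works for $(t,D_t,u)$, for some honest digest $D_t$ with
$t\geq u$.

\begin{claim}
We have $\sum_u\Pr[W_u]\leq\eps$.
\end{claim}
\begin{claimproof}
The attacker picks a uniformly random target~$u$, registers users $1,\ldots,u-1$,
and lets the challenger register~$u$. It generates the keys of the later users
without registering them, and computes $D_u,\ldots,D_n$ by simulating the curator.
It then makes the $R$ replays from~$u$. None of this requires the secret key of the
target.

Next it tests each replayed pair of user~$u$ against each $(t,D_t,u)$ with
$t\geq u$. A test encrypts $400\lambda$ random bits, and passes if at least a
fraction $0.7$ of them are decrypted correctly. If some test passes, the attacker
takes the first such pair and time~$t$. It registers users $u+1,\ldots,t$ with the
keys of the honest run, asks for the challenge, and decrypts it with that pair.
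Otherwise it guesses at random. This takes $O(\lambda n^2R)\leq 2^\lambda$ steps.

A test \emph{errs} if it rejects a pair that works, or passes a pair whose success
probability is below $0.65$. By Hoeffding's inequality each test errs with
probability at most $e^{-2\lambda}$. There are at most $2^\lambda$ tests, so some
test errs with probability at most $2^{-\lambda}$. If none errs, the attacker is
right with probability at least~$1/2$, and with probability at least $0.65$ when
$W_u$ occurs. Hence
\[
  \frac{0.15}{n}\sum_u\Pr[W_u]-2^{-\lambda}\ \leq\ \frac{\eps}{14n}.
\]
Since $\lambda''>0$ we have $2^{-\lambda}\leq\eps/(14n)$, and the claim follows.
\end{claimproof}

Given an honest run with $L(t,D_t)>\mu$ for some~$t$, the probability that no $W_u$
occurs is at most $\exp(-R\mu)\leq\eps$, as in Claim~\ref{cl:replay}. Thus all loads
$L(t,D_t)$ are at most~$\mu$ with probability at least $1-2\eps$. If a feasible
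schedule has width more than~$k$, then for some~$t$ there occur $k+1$ events
$E_{u,v}(t,D_t)$ with pairwise disjoint intervals. By Lemma~\ref{le:load} and a
union bound over $(t,D)$, the probability that this happens while
$L(t,D_t)\leq\mu$ is at most $n2^s\mu^{k+1}\leq\eps$. This proves~(i), and
Lemma~\ref{le:width} gives (ii) and~(iii).
\end{proof}

In particular, if $\lambda''=\Omega(\lambda)$ and the public parameter has
$O(\lambda\log n)$ bits, then the average user needs $\Omega(\log n)$ updates.

\section{Conclusions}
A digest of $s$ bits at security level~$\lambda$ is worth about $s/\lambda-1$
blocks in a merging schedule, and no accumulator can do better than the best way of
merging that many blocks. Some questions remain.

First, our bounds leave a window of $O(k\log(n\lambda/\eps))$ bits around each
threshold $s=(k+1)\lambda$. For bounded~$k$ this affects only digest lengths close
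to a multiple of~$\lambda$. For $k$ of order $\lambda/\log(n\lambda/\eps)$ or more
the windows overlap, and we determine the number of blocks only up to a factor
$1+O(\log(n\lambda/\eps)/\lambda)$. We have not optimized these terms, and they
matter at practical parameter sizes.

Second, our construction uses a random oracle. With a collision-resistant hash
function of $2\lambda$ output bits, the same schedule takes $2k\lambda$ bits. We do
not know whether $(k+1)\lambda$ bits can be reached under a standard assumption, or
whether an RBE scheme can attain the constant in Theorem~\ref{th:rbe}.

Finally, a merging schedule occasionally updates all witnesses at once.
Theorem~\ref{th:lower} shows that some insertion must cause at least $F_k(n)/n$
updates. The exact trade-off for the worst-case number of updates per insertion is
open.

\begin{thebibliography}{99}
\bibitem{AAAG} H.~Abusalah, G.~Anthoine, G.~Avitabile, and E.~Giunta.
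Lower bounding update frequency in short accumulators and vector commitments.
In \emph{EUROCRYPT}, pages 184--213, 2026.

\bibitem{BdM} J.~Benaloh and M.~de~Mare.
One-way accumulators: a decentralized alternative to digital signatures.
In \emph{EUROCRYPT}, 1993.

\bibitem{BS} J.~L.~Bentley and J.~B.~Saxe.
Decomposable searching problems I: static-to-dynamic transformation.
\emph{Journal of Algorithms}, 1(4):301--358, 1980.

\bibitem{BCCK} J.~Bonneau, J.~Chen, M.~Christ, and I.~Karantaidou.
Merkle mountain ranges are optimal: on witness update frequency for cryptographic
accumulators. In \emph{CRYPTO}, 2025.

\bibitem{CH} P.~Camacho and A.~Hevia.
On the impossibility of batch update for cryptographic accumulators.
In \emph{LATINCRYPT}, 2010.

\bibitem{CL} J.~Camenisch and A.~Lysyanskaya.
Dynamic accumulators and application to efficient revocation of anonymous
credentials. In \emph{CRYPTO}, 2002.

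\bibitem{CB} M.~Christ and J.~Bonneau.
Limits on revocable proof systems, with implications for stateless blockchains.
In \emph{Financial Cryptography}, 2023.

\bibitem{GHMR} S.~Garg, M.~Hajiabadi, M.~Mahmoody, and A.~Rahimi.
Registration-based encryption: removing private-key generator from IBE.
In \emph{TCC}, 2018.

\bibitem{HK} S.~Halevi and H.~Krawczyk.
Strengthening digital signatures via randomized hashing. In \emph{CRYPTO}, 2006.

\bibitem{MQ} M.~Mahmoody and W.~Qi.
Online mergers and applications to registration-based encryption and accumulators.
In \emph{ITC}, pages 15:1--15:23, 2023.

\bibitem{MQR} M.~Mahmoody, W.~Qi, and A.~Rahimi.
Lower bounds for the number of decryption updates in registration-based encryption.
In \emph{TCC}, 2022.

\bibitem{Merkle} R.~C.~Merkle.
A digital signature based on a conventional encryption function.
In \emph{CRYPTO}, 1987.

\bibitem{NY} M.~Naor and M.~Yung.
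Universal one-way hash functions and their cryptographic applications.
In \emph{STOC}, 1989.

\bibitem{Nguyen} L.~Nguyen.
Accumulators from bilinear pairings and applications. In \emph{CT-RSA}, 2005.

\bibitem{Qi} W.~Qi.
Tight lower bound on witness update frequency in additive positive accumulators.
\emph{IACR Communications in Cryptology}, 2026. Cryptology ePrint Archive 2025/1378.

\bibitem{RY} L.~Reyzin and S.~Yakoubov.
Efficient asynchronous accumulators for distributed PKI. In \emph{SCN}, 2016.
\end{thebibliography}

\end{document}
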